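# Degenerate SDEs with Measurable Drift: Generic Strong Solutions and Exceptional Sets on Heisenberg Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Wang proved strong well-posedness for SDEs on generalized Heisenberg groups when the horizontal drift has half a vertical derivative in a subcritical space $L^q_p$. We show that integrability alone suffices for almost every choice of the horizontal distribution. When the vertical direction is one-dimensional and the drift has $s\in[0,\frac12]$ vertical derivatives, the exceptional choices have zero $(2-4s)$-dimensional Hausdorff measure, and this exponent is optimal for every $s$. At $s=\frac12$ the exceptional set is empty, which is the theorem of Huang and Wang. We also obtain a generic result for general degenerate SDEs driven by at least two Brownian motions, without hypoellipticity.

**AMS subject classification:** 60H10, 35H20, 28A78.

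**Keywords:** Degenerate SDEs, pathwise uniqueness, averaging lemma, Heisenberg group, Hausdorff dimension.

## 1 Introduction

By the theorems of Zvonkin [Zv], Veretennikov [V] and Krylov and Röckner [KR], non-degenerate Brownian noise gives unique strong solutions under integrability assumptions on the drift alone. Results for degenerate noise usually require some smoothness. For stochastic Hamiltonian systems, see Chaudru de Raynal [CR], Zhang [Zh] and the recent paper of Chen and Hao [CH].

Huang and Wang [HW] studied the equation
$$dX_t=\{Z+\sigma b_t\}(X_t)\,dt+\sigma(X_t)\,dB_t. \tag{1.1}$$
Their Theorem 2.1 gives weak existence under an integrability condition on $b$. It gives strong well-posedness under additional gradient estimates for the semigroup and for Zvonkin's transformation. On a generalized Heisenberg group $\mathbb R^m_x\times\mathbb R^d_y$ they verified these estimates when, locally,
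$$(1-\Delta_y)^{1/4}b\in L^q_p,\qquad \frac2q+\frac{m+2d}{p}<1 .$$
Nam [N] treated Carnot groups of step $r$, assuming $r-1$ horizontal derivatives.

The purpose of this paper is to determine how often such derivatives are needed. The horizontal distribution of a Heisenberg group can be tilted by a parameter $v\in(\mathbb R^m)^d$ without changing the group or the brackets. Fix a drift and an initial point.

* If $b\in L^q_p$, with no regularity, the SDE has a unique strong solution for almost every $v$ (Theorem 3.1).
* If $d=1$ and $b$ has $s\in[0,\frac12]$ vertical derivatives, the set $E$ of exceptional $v$ satisfies $\mathcal H^{2-4s}(E)=0$. For general $d$ there is a corresponding statement for product measures (Theorem 3.1).
* The exponent $2-4s$ cannot be lowered, even for bounded Hölder drifts (Theorem 3.2). In particular, "almost every" cannot be replaced by "every" when $s<\frac12$.

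For (1.1) with smooth $Z$ and $\sigma$, we show that the weak existence hypothesis of [HW] already implies strong well-posedness after almost every constant perturbation of $\sigma$ (Theorem 2.1). This general statement concerns almost every initial point. On Heisenberg groups the initial point is arbitrary, though the exceptional set may depend on it. A different kind of genericity, with respect to an additive path, is studied by Galeati and Gubinelli [GG].

We do not use Zvonkin's transformation. Uniqueness comes from the logarithmic functional of Crippa and De Lellis [CD], used for SDEs in [CJ]. We combine it with a commutator estimate of DiPerna–Lions type [DL], an energy estimate in the spirit of Le Bris and Lions [LL], and a Feynman–Kac bound familiar from hydrodynamic limits [KL]. The average over $v$ is controlled by an operator version of velocity averaging [GLPS]; see [JLT] for a commutator approach to the classical lemma. Integration against Frostman measures is Kaufman's method [Ka]. The counterexample follows the strategy of Hess-Childs and Rowan [HR] for additive noise, in which a random drift separates two solutions scale by scale near time zero.

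Section 2 contains the general results, and Section 3 treats Heisenberg groups.

## 2 General results

Fix $T>0$ and let $B$ be an $m$-dimensional Brownian motion. Let $Z:\mathbb R^N\to\mathbb R^N$ and $\sigma=(\sigma_1,\dots,\sigma_m):\mathbb R^N\to\mathbb R^{N\times m}$, and let $b:[0,T]\times\mathbb R^N\to\mathbb R^m$ be Borel. Write $\nabla_{\sigma_i}=\sigma_i\cdot\nabla$ and $L^q_p=L^q([0,T];L^p(\mathbb R^N))$. For $p=\infty$ we use the supremum norm.

As in [KR] and [HW, Theorem 2.2], solutions of (1.1) are required to satisfy $\int_0^t|b_r(X_r)|^2dr<\infty$ before their life time. This is automatic for locally bounded $b$. We call (1.1) *strongly well posed from $x$* if, up to the life time, a strong solution from $x$ exists and pathwise uniqueness holds.

The solution $\bar X$ for $b=0$ is called the *free process*, and $P_t$ denotes its semigroup. We use two assumptions.

**(A)** $Z$ and $\sigma$ are smooth, their derivatives of each positive order are bounded, and $\sigma$ is bounded or affine.

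**(K)** $p,q\in(2,\infty]$, and $t\mapsto\|P_t\|_{p/2\to\infty}$ belongs to $L^{(q/2)'}(0,T)$, where the prime denotes the conjugate exponent.

Condition (K) is the condition $(p,q)\in2\mathscr K_1$ of [HW]. It always holds for $p=\infty$.

**Theorem 2.1.** *Let $m\ge2$, assume (A), and let $b\in L^q_{p,loc}$ with $p,q\in(2,\infty]$. For Lebesgue almost every $v\in\mathbb R^{N\times m}$ the following holds. If $(Z,\sigma+v)$ satisfies (K), then*
$$dX_t=\{Z+(\sigma+v)b_t\}(X_t)\,dt+(\sigma+v)(X_t)\,dB_t$$
*is strongly well posed from almost every $x\in\mathbb R^N$.*

*In particular, for arbitrary smooth $Z,\sigma$ and any locally bounded Borel $b$, this equation is strongly well posed for almost every $v$ and almost every $x$.*

We recall some standard facts. Under (A), the adjoint of the free generator maps $1$ to a bounded function. Hence the free evolution increases the supremum of a density by at most a constant factor.

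Assume also (K) and $b\in L^q_p$. Khasminskii's lemma bounds every exponential moment of $\int_0^T|b_t(\bar X_t)|^2dt$ in terms of $\|b\|_{L^q_p}$. By Girsanov's theorem, (1.1) has a weak solution for every initial law, the law of $(X,B)$ is unique, and
$$\mathbb P(X\in E)\le C\,\mathbb P(\bar X\in E)^{1/2},\qquad \mathbb E\int_0^T|b_t(X_t)|^2dt\le C \tag{2.1}$$
for Borel sets $E$ of paths. Here $\bar X_0=X_0$, and $C$ depends on $b$ only through a bound for its norm. The same holds from any starting time. In particular, a solution given up to a stopping time can be continued on an extension of the probability space. So strong well-posedness may be proved by cutting off the coefficients and patching solutions at exit times.

### 2.1 A criterion for pathwise uniqueness

For $f\in L^2(\mathbb R^N)$ and $t\in(0,T]$, define
$$[f]_t^2=\inf\Big\{t\|g_0\|_2^2+\sum_{i=1}^m\|g_i\|_2^2:\ f=g_0+\sum_{i=1}^m\nabla_{\sigma_i}g_i,\ \ g_1,\dots,g_m\in C_c^\infty\Big\}.$$
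Vector-valued functions are treated componentwise. For smooth $\chi$, the definition gives
$$[f]_t\le\sqrt t\,\|f\|_2,\qquad [\chi f]_t\le C\big(\|\chi\|_\infty+\sqrt t\,\|\sigma^*\nabla\chi\|_\infty\big)[f]_t. \tag{2.2}$$
By Hilbert space duality and Friedrichs' lemma,
$$[f]_t=\sup\Big\{|\langle f,\phi\rangle|:\ \phi\in C_c^\infty,\ \ t^{-1}\|\phi\|_2^2+\sum_i\|\operatorname{div}(\phi\sigma_i)\|_2^2\le1\Big\}. \tag{2.3}$$
Throughout, $\ell=\log(1/\varepsilon)$.

**Proposition 2.2.** *Assume (A) and (K), and let $b\in L^q_p$ have compact support. Let the initial law $\nu$ and the numbers $\gamma\ge0$, $a_1,\dots,a_N\in[0,\frac12)$ satisfy one of the following:*

*(i) $\nu$ has a bounded density, and $\gamma=a_1=\dots=a_N=0$;*

*(ii) $\nu=\delta_{x_0}$, $\|P_t\|_{1\to\infty}\le Ct^{-\gamma}$, and the $j$-th row of $\sigma(x_0)$ vanishes whenever $a_j>0$.*

*Suppose that along a sequence $\varepsilon\to0$ there are $\beta=\beta^\varepsilon\in C_c^\infty([0,T]\times\mathbb R^N;\mathbb R^m)$, bounded in $L^q_p$, such that*
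$$\mathcal E_\varepsilon(b,\beta):=\int_\varepsilon^Tt^{-\gamma}\Big\{\varepsilon^{-1}[b_t-\beta_t]_t^2+\sum_{j=1}^Nt^{2a_j}[\partial_j\beta_t]_t^2\Big\}dt=o(\ell).$$
*Then pathwise uniqueness holds for (1.1) with initial law $\nu$.*

The proof needs two lemmas. On $\mathbb R^{2N}$ put
$$D_i=\sigma_i(x)\cdot\nabla_x+\sigma_i(x')\cdot\nabla_{x'},\qquad \mathbf Mg(x,x')=\mathcal M|g|(x)+\mathcal M|g|(x'),$$
where $\mathcal M$ is the Hardy–Littlewood maximal operator.

**Lemma 2.3.** *Let the $\sigma_i$ be smooth and $L$-Lipschitz, and let $\nabla\beta=g_0+\sum_i\nabla_{\sigma_i}g_i$ with all functions smooth. Put $\varrho=(\varepsilon+|x-x'|^2)^{1/2}$. Then*
$$\beta(x)-\beta(x')=F_0+\sum_{i=1}^mD_iF_i$$
*with smooth functions satisfying*
$$|F_i|\le C\varrho\,\mathbf Mg_i\quad(i\ge1),\qquad |F_0|\le C\varrho\Big(\mathbf Mg_0+L\sum_{i\ge1}\mathbf Mg_i\Big).$$
*The constant depends only on the dimensions.*

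*Proof.* Let $\psi$ be a smooth probability density supported in the unit ball. For $u\in(0,1)$ and $|\zeta|\le 1$ put
$$c=x'+u(x-x'),\qquad r=u(1-u)\varrho,\qquad y=c+r\zeta,$$
and define
$$\mathcal Ig(x,x')=\int_0^1\!\!\int\langle g(y),\partial_uy\rangle\,\psi(\zeta)\,d\zeta\,du .$$
Then $\mathcal I\nabla\beta=\beta(x)-\beta(x')$. The point $c$ lies within $2r$ of $x$ or $x'$, so the average of $|g|$ over $B(c,r)$ is at most $3^N\mathbf Mg$. Since $|\partial_uy|\le2\varrho$, we get $|\mathcal Ig|\le C\varrho\,\mathbf Mg$.

We have $|D_i\varrho|\le L\varrho$, and hence $|D_i\partial_uy|\le2L\varrho$. The vector
$$e:=D_iy-\sigma_i(y)=(1-u)\sigma_i(x')+u\sigma_i(x)-\sigma_i(y)+u(1-u)(D_i\varrho)\zeta$$
satisfies $|e|+|\nabla_\zeta e|\le CLr$, as one sees by comparing each value of $\sigma_i$ with $\sigma_i(c)$. Moreover,
$$D_i\{g(y)\}-(\nabla_{\sigma_i}g)(y)=r^{-1}e\cdot\nabla_\zeta\{g(y)\}.$$
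Integration by parts in $\zeta$ therefore gives
$$|D_i\mathcal Ig-\mathcal I\nabla_{\sigma_i}g|\le CL\varrho\,\mathbf Mg .$$
Take $F_i=\mathcal Ig_i$ and $F_0=\mathcal Ig_0+\sum_i(\mathcal I\nabla_{\sigma_i}g_i-D_i\mathcal Ig_i)$. ∎

**Lemma 2.4.** *Assume (A). There is a constant $c_0$, depending only on $Z$ and $\sigma$, with the following property. Let $b,\beta\in C_c^\infty$, and let $\mathbf X=(X,X')$ consist of solutions of (1.1) with drifts $b$ and $\beta$ and the same $B$. For smooth $g:[\varepsilon,T]\times\mathbb R^{2N}\to\mathbb R^m$ put*
$$V=\sum_iD_ig_i-c_0w^2,\qquad w^2=1+|g|^2+|b(x)|^2+|\beta(x')|^2 .$$
*Then, for $0\le\phi\in C_c^\infty(\mathbb R^{2N})$ and $\varepsilon\le r\le t\le T$, the function*
$$u_r(\mathbf x)=\mathbb E\Big[e^{\int_r^tV_s(\mathbf X_s)ds}\phi(\mathbf X_t)\,\Big|\,\mathbf X_r=\mathbf x\Big]$$
*satisfies $\|u_r\|_2\le\|\phi\|_2$.*

*Proof.* By a cutoff and Fatou's lemma, we may assume that $g$ has compact support. Then $u$ is smooth, rapidly decreasing with its derivatives, and solves
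$$-\partial_ru=\tfrac12\sum_iD_i^2u+Y\cdot\nabla u+Vu,$$
where $Y$ is the Stratonovich drift of $\mathbf X$. By (A), $\operatorname{div}D_i$ is bounded and
$$\operatorname{div}Y=\sum_iD_i\{b^i(x)+\beta^i(x')\}+O(w).$$
Multiply the equation by $u$ and integrate. Using $\int uY\cdot\nabla u=-\frac12\int u^2\operatorname{div}Y$ and integrating each $D_i$ by parts, we obtain
$$-\tfrac12\partial_r\|u\|_2^2\le\int\Big\{-\tfrac12|Du|^2+Cw\big(|u||Du|+u^2\big)-c_0w^2u^2\Big\}.$$
The right side is non-positive for large $c_0$. ∎

*Proof of Proposition 2.2.* Let $X$ be a solution, and let $\bar X$ be the free process with the same $X_0$ and $B$. Enlarge $\mathscr F_0$ by an independent variable $\zeta$, uniform on the unit ball. Let $X'$ solve (1.1) on $[\varepsilon,T]$ with drift $\beta$ and
$$X'_\varepsilon=\bar X_\varepsilon+\varepsilon\zeta .$$
The process $X'$ is a function of $(X_0,B,\zeta)$ alone. It therefore suffices to prove, for each fixed $t_0\in(0,T]$, that $X_{t_0}-X'_{t_0}\to0$ in probability. We write $O_P$ and $o_P$ for orders of magnitude in probability as $\varepsilon\to0$, and put $\mathbf X=(X,X')$.

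**(a) We may assume that $b$ is smooth on $[\varepsilon,T]$.** Fix $\varepsilon$. Let $b^n$ be space-time mollifications of $b$, and let $X^n$ continue $X|_{[0,\varepsilon]}$ with drift $b^n$. By (2.1), $X_\varepsilon$ has a density. Hence $\int_\varepsilon^T|b^n-b|^2dt\to0$ in probability along the free process started from $X_\varepsilon$. Girsanov's formula and Scheffé's lemma give
$$(X'_\varepsilon,B_{\cdot\vee\varepsilon}-B_\varepsilon,X^n_{t_0})\to(X'_\varepsilon,B_{\cdot\vee\varepsilon}-B_\varepsilon,X_{t_0})\quad\text{in law}.$$
Now $X'_{t_0}$ is a fixed Borel function of the first two components, whose law does not depend on $n$. By Lusin's theorem, $(X^n_{t_0},X'_{t_0})\to(X_{t_0},X'_{t_0})$ in law. Also $\mathcal E_\varepsilon(b^n,\beta)\to\mathcal E_\varepsilon(b,\beta)$ by (2.2). We may thus replace $b$ by $b^{n(\varepsilon)}$ on $[\varepsilon,T]$, with $n(\varepsilon)$ large. The bounds (2.1) remain uniform in $\varepsilon$.

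**(b) Two estimates along $\mathbf X$.** The free processes started from $X_0$ at time $0$ and from $X'_\varepsilon$ at time $\varepsilon$ both have densities at most $Ct^{-\gamma}$ for $t\ge\varepsilon$. For the second process in case (ii), use the bound at time $\varepsilon$ when $t\le2\varepsilon$, and the bound for $P_{t-\varepsilon}$ otherwise. So (2.1) gives, for deterministic $G=G^\varepsilon$,
$$\int_\varepsilon^Tt^{-\gamma}\|G_t\|_2^2dt=o(\ell)\ \Longrightarrow\ \int_\varepsilon^T\{G_t(X_t)^2+G_t(X_t')^2\}dt=o_P(\ell). \tag{2.4}$$

We claim also that, for smooth deterministic $g=g^\varepsilon$,
$$\int_\varepsilon^{t_0}|g|^2(t,\mathbf X_t)dt=o_P(\ell)\ \Longrightarrow\ \int_\varepsilon^{t_0}\sum_iD_ig_i(t,\mathbf X_t)\,dt=o_P(\ell). \tag{2.5}$$
The set where the density of $X_\varepsilon$ exceeds $\varepsilon^{-\gamma-1}$ has volume at most $\varepsilon^{\gamma+1}$. By (2.1), the event $\Omega_\varepsilon$ that $X_\varepsilon$ avoids this set has probability at least $1-C\sqrt\varepsilon$. Because of $\zeta$, the law of $\mathbf X_\varepsilon$ restricted to $\Omega_\varepsilon$ has density at most $C\varepsilon^{-\gamma-1-N}$.

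Fix $K\in\mathbb R$, and let $V^K$ be the potential of Lemma 2.4 for $Kg$. That lemma and the Cauchy–Schwarz inequality give
$$\mathbb E\Big[1_{\Omega_\varepsilon}1_{\{|\mathbf X_{t_0}|\le1/\varepsilon\}}\exp\int_\varepsilon^{t_0}V^K_t(\mathbf X_t)dt\Big]\le\varepsilon^{-C_1},$$
where $C_1$ does not depend on $K$. By tightness of $\mathbf X_{t_0}$ and Markov's inequality, $\int V^K\le(C_1+1)\ell$ with probability tending to one. Using (2.1) and the hypothesis on $g$, we find
$$K\int_\varepsilon^{t_0}\sum_iD_ig_i(t,\mathbf X_t)\,dt\le(C_1+1)\ell+o_P(\ell).$$
Since $K$ is arbitrary and of either sign, (2.5) follows.

**(c) The logarithmic functional.** Put $a=\max_ja_j$ and
$$R_t=\operatorname{diag}(t^{a_j}),\qquad k=R_t^{-1}(x-x'),\qquad \varrho=(\varepsilon+|k|^2)^{1/2},$$
$$h=\varrho^{-2}(R_t^{-1}\sigma(x))^*k,\qquad S=1+|R_t^{-1}\sigma(x)| .$$
Since $|D_ik|\le Ct^{-a}|k|$, we have
$$|h|\le S/\varrho,\qquad |D_ih|\le Ct^{-a}S/\varrho. \tag{2.6}$$
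Free paths are $a$-Hölder continuous. So the condition on the rows of $\sigma(x_0)$ and (2.1) give $\sup_{t}S(t,X_t)=O_P(1)$. Similarly, $\varrho(\varepsilon,\mathbf X_\varepsilon)=O_P(\varepsilon^{1/2-a})$.

Apply Itô's formula to $\log\varrho$, writing
$$\sigma(x)b(x)-\sigma(x')\beta(x')=\sigma(x)\{b(x)-\beta(x')\}+\{\sigma(x)-\sigma(x')\}\beta(x').$$
The time derivative of $\varrho$ is non-positive. The term containing $Z$, the Itô correction and the density of the quadratic variation are bounded by the integrable function $Ct^{-2a}$. The last term of the display contributes at most $Ct^{-a}|\beta_t(X_t')|$, whose integral is $O_P(1)$. Hence
$$\log\varrho(t_0,\mathbf X_{t_0})\le-\big(\tfrac12-a\big)\ell+O_P(1)+\int_\varepsilon^{t_0}\langle h(t,\mathbf X_t),b_t(X_t)-\beta_t(X'_t)\rangle dt. \tag{2.7}$$

Choose nearly optimal representations of $b_t-\beta_t$ and $R_t\nabla\beta_t$ in the definition of $[\cdot]_t$. By convexity and a partition of unity in time, they can be taken smooth in $t\in[\varepsilon,T]$. Use the first for $b(x)-\beta(x)$. For $\beta(x)-\beta(x')$, use the second and apply Lemma 2.3 in the coordinates $R_t^{-1}x$. In these coordinates $L\le Ct^{-a}$, and the $L^2$ operator norm of the maximal operator is unchanged. Since $\varrho\ge\sqrt\varepsilon$, we obtain
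$$b_t(x)-\beta_t(x')=F_0+\sum_iD_iF_i,\qquad \sqrt t\,|F_0|+\sum_{i\ge1}|F_i|\le\varrho\,\{G_t(x)+G_t(x')\},$$
with smooth $F_i$ and
$$\int_\varepsilon^Tt^{-\gamma}\|G_t\|_2^2dt\le C\{1+\mathcal E_\varepsilon(b,\beta)\}=o(\ell).$$

By (2.6), the integrand in (2.7) equals
$$\sum_iD_i\langle h,F_i\rangle+O\big(t^{-1/2}S\,\{G_t(x)+G_t(x')\}\big),$$
and $|\langle h,F_i\rangle|\le S\{G_t(x)+G_t(x')\}$. The first part has integral $o_P(\ell)$ by (2.4) and (2.5). So does the second, by (2.4), the Cauchy–Schwarz inequality and $\int_\varepsilon^Tdt/t=O(\ell)$. Thus the right side of (2.7) tends to $-\infty$ in probability. ∎

### 2.2 An averaging lemma

The operators in the next lemma need not commute. For a finite measure $\mu$ on $\mathbb R^m$ and $r>0$, put
$$W_\mu(r)=\sup_{w\in\mathbb R^m}\int\frac{\mu(dv)}{|v-w|^2+r^2}.$$

**Lemma 2.5.** *Let $A_1,\dots,A_m,P$ be symmetric operators from a subspace $\mathcal D$ of a separable Hilbert space $\mathcal H$ into $\mathcal H$. Suppose that $\langle Pg,g\rangle\ge\lambda\|g\|^2$ on $\mathcal D$, with $\lambda>0$. For $r>0$ and $f\in\mathcal H$ put*
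$$H_v(g)^2=\sum_{i=1}^m\|(A_i+v_iP)g\|^2+r^2\|Pg\|^2,\qquad n_v(f)=\sup_{0\ne g\in\mathcal D}\frac{|\langle f,g\rangle|}{H_v(g)} .$$
*Then*
$$\int n_v(f)^2\,\mu(dv)\le4\lambda^{-2}W_\mu(r)\|f\|^2 .$$

*Proof.* By separability of the joint graph and monotone convergence, we may assume that $\mathcal D$ is finite-dimensional. Write $n_v=n_v(f)$. The Riesz representation theorem gives $g_v\in\mathcal D$, continuous in $v$, with $\langle f,g_v\rangle=n_v^2$ and $H_v(g_v)=n_v$. For bounded real Borel $\phi$, put $\mathcal T\phi=\int\phi(v)g_v\,\mu(dv)$. Let $S$ be the least constant such that
$$\|\mathcal T\phi\|\le S\|\phi n\|_{L^2(\mu)}\quad\text{for all }\phi .$$
It is finite, because $\|g_v\|\le n_v/(r\lambda)$.

Put $A_i^v=A_i+v_iP$ and $A_0^v=rP$. Symmetry gives
$$(v_i-w_i)\langle Pg_v,g_w\rangle=\langle A_i^vg_v,g_w\rangle-\langle g_v,A_i^wg_w\rangle,\qquad r\langle Pg_v,g_w\rangle=\langle A_0^vg_v,g_w\rangle .$$
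Multiply these identities respectively by
$$k_i(v,w)=\frac{v_i-w_i}{|v-w|^2+r^2},\qquad k_0(v,w)=\frac r{|v-w|^2+r^2},$$
and add them. The left sides sum to $\langle Pg_v,g_w\rangle$. Integrate against $\phi(v)\phi(w)\mu(dv)\mu(dw)$. Since $\sum_{i=0}^mk_i^2=(|v-w|^2+r^2)^{-1}$, we obtain
$$\lambda\|\mathcal T\phi\|^2\le2\sum_{i=0}^m\int|\phi(v)|\,\|A_i^vg_v\|\,\|\mathcal T(k_i(v,\cdot)\phi)\|\,\mu(dv)\le2S\sqrt{W_\mu(r)}\,\|\phi n\|_{L^2(\mu)}^2 .$$
Thus $S\le2\sqrt{W_\mu(r)}/\lambda$. Finally,
$$\|n\|_{L^2(\mu)}^2=\langle f,\mathcal T1\rangle\le S\|f\|\,\|n\|_{L^2(\mu)}.\qquad∎$$

### 2.3 Proof of Theorem 2.1

By localization, we may assume that $b$ has compact support, so that $b\in L^2$. Write $[\cdot]_{t,v}$ for the norm associated with $\sigma+v$. We first show that, for each $K$,
$$\int_{|v|\le K}[f]_{t,v}^2\,dv\le C\int\frac{\log(2+|\xi|)}{1+|\xi|^2}|\hat f(\xi)|^2d\xi,\qquad 0<t\le T. \tag{2.8}$$

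Take a smooth partition $\chi_0^2+\sum_\alpha\chi_\alpha^2=1$ of frequency space. Here $\chi_0$ has compact support, and each $\chi_\alpha$ is the product of a dyadic radial cutoff and one of $2N$ conical cutoffs. We arrange that on its support
$$c\le\lambda_\alpha\le\pm\xi_j\le|\xi|\le C\lambda_\alpha$$
for some index $j=j(\alpha)$ and some sign.

For all choices of signs, the symbols $\sum\pm\chi_\alpha$ are bounded in $S^0_{1,0}$. Their commutators with $\nabla_{\sigma_i}$ are uniformly bounded on $L^2$. This follows from the pseudodifferential calculus when $\sigma$ is bounded, and by direct computation when $\sigma$ is affine. Averaging over the signs gives
$$\sum_\alpha\big\|[\nabla_{\sigma_i},\chi_\alpha(D)]\phi\big\|_2^2\le C\|\phi\|_2^2. \tag{2.9}$$

Fix $\alpha$ and all rows of $v$ except the $j$-th. Apply Lemma 2.5, with this row as parameter, to
$$\mathcal D=\chi_\alpha(D)\mathcal S(\mathbb R^N),\qquad P=\mp\mathrm i\partial_j,\qquad A_i+v_{ji}P=\mp\mathrm i\big(\nabla_{(\sigma+v)_i}+\tfrac12\operatorname{div}\sigma_i\big),\qquad r=\lambda_\alpha^{-1}.$$
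Call the resulting quantities $H_{\alpha,v}$ and $n_{\alpha,v}$. Since $m\ge2$, Lebesgue measure $\mu$ on a ball of $\mathbb R^m$ satisfies $W_\mu(r)\le C\log(2+1/r)$. Hence
$$\int_{|v|\le K}n_{\alpha,v}(f)^2dv\le C\lambda_\alpha^{-2}\log(2+\lambda_\alpha)\|f\|_2^2 .$$
By (2.9), $\sum_\alpha H_{\alpha,v}(\chi_\alpha(D)\phi)^2\le C$ for every $\phi$ admissible in (2.3). Therefore
$$[f]_{t,v}^2\le C\|\chi_0(D)f\|_2^2+C\sum_\alpha n_{\alpha,v}(\chi_\alpha(D)f)^2,$$
and (2.8) follows.

Let $\beta$ be the spatial mollification of $b$ at scale $\varepsilon$, and take $\gamma=a_j=0$. By (2.8),
$$\frac1\ell\int_{|v|\le K}\mathcal E_\varepsilon(b,\beta)\,dv\le C\int_0^T\!\!\int\frac{\log(2+|\xi|)}{\ell\,(1+\varepsilon^2|\xi|^2)}|\hat b_t(\xi)|^2d\xi\,dt .$$
The multiplier on the right is uniformly bounded and tends to zero pointwise. By dominated convergence and Fatou's lemma, $\liminf\mathcal E_\varepsilon/\ell=0$ for almost every $v$. A further mollification in time makes $\beta$ smooth and changes $\mathcal E_\varepsilon$ by at most $1$.

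For such $v$, if (K) holds, Proposition 2.2 gives pathwise uniqueness for a Gaussian initial law. By the Yamada–Watanabe theorem, $X$ is an adapted function of $(X_0,B)$. Conditioning on $X_0$ gives a strong solution from almost every $x$. As the law of $(X,B)$ from $x$ is unique, every solution from $x$ is the same function of $B$.

For the last assertion, cut off $Z$, $\sigma$ and $b$, and take $p=\infty$. ∎

## 3 Singular SDEs on generalized Heisenberg groups

### 3.1 Framework and main results

Let $m\ge2$, $d\ge1$ and $Q=m+2d$. Let $\Theta=(\theta_{ki})$ and $A_1,\dots,A_d$ be $m\times m$ matrices. For $v=(v_1,\dots,v_d)\in(\mathbb R^m)^d$, define vector fields on $\mathbb R^{m+d}$ by
$$U_i^v=\sum_{k=1}^m\theta_{ki}\partial_{x_k}+\sum_{l=1}^d(A_lx+v_l)_i\,\partial_{y_l},\qquad 1\le i\le m .$$
Their brackets do not depend on $v$. We assume the following condition, which is implied by hypothesis (H) of [HW].

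**(H₀)** $\Theta$ is invertible, and the brackets $[U_i^v,U_j^v]$ span $\partial_{y_1},\dots,\partial_{y_d}$.

Consider the SDE
$$d(X_t,Y_t)=\sum_{i=1}^mU_i^v(X_t,Y_t)\big\{b_t^i(X_t,Y_t)\,dt+\circ\,dB_t^i\big\}. \tag{3.1}$$
For $v=0$ this is the equation of [HW]. All the $U_i^v$ are left invariant for the same group law
$$(x,y)\bullet(x',y')=\big(x+x',\ y+y'+(\langle A_lx,\Theta^{-1}x'\rangle)_l\big).$$
The automorphism $S_v(x,y)=(x,\,y+(\langle v_l,\Theta^{-1}x\rangle)_l)$ carries $U_i^0$ to $U_i^v$. So (3.1) is also equivalent to the equation of [HW] with drift $b\circ S_v$.

Let $\mathbb H_y^{s,p,q}$ be the space with norm $\|(1-\Delta_y)^{s/2}f\|_{L^q_p}$, and put
$$E(b,z)=\{v:\ (3.1)\text{ is not strongly well posed from }z\}.$$

**Theorem 3.1.** *Assume (H₀). Let $s\in[0,\frac12]$, and let $p,q\in[1,\infty)$ satisfy $\frac2q+\frac Qp<1$. Suppose that $hb\in\mathbb H_y^{s,p,q}$ for all $h\in C_c^\infty(\mathbb R^{m+d})$. Then the following hold for every $z\in\mathbb R^{m+d}$.*

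*(1) $E(b,z)$ is null for $\mu_1\otimes\dots\otimes\mu_d$ whenever the Borel measures $\mu_l$ on $\mathbb R^m$ satisfy*
$$\mu_l(B(w,r))\le Cr^{2-4s},\qquad w\in\mathbb R^m,\ 0<r\le1. \tag{3.2}$$
*In particular, $E(b,z)$ is Lebesgue null for every $b\in L^q_{p,loc}$, and it is empty if $s=\frac12$.*

*(2) If $d=1$, then $\mathcal H^{2-4s}(E(b,z))=0$.*

The case $s=\frac12$, in which the $\mu_l$ may be Dirac masses, contains [HW, Theorem 3.1(2)]. The next result shows that (3.2) is sharp on every such group.

**Theorem 3.2.** *Assume (H₀), and let $s>0$ and $0\le\kappa<2-4s$. Let $\mu$ be a compactly supported probability measure on $\mathbb R^m$ with*
$$C^{-1}r^\kappa\le\mu(B(w,r))\le Cr^\kappa,\qquad w\in\operatorname{supp}\mu,\ 0<r\le1 .$$
*For every $z$ there is a bounded Borel drift $b$, locally $s$-Hölder in space uniformly in time, with the following property. For $\mu$-almost every $v_1$ and all $v_2,\dots,v_d$, equation (3.1) has no strong solution from $z$, and pathwise uniqueness fails.*

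Such measures exist for every $\kappa\in[0,2)$: take a Dirac mass or the natural measure on a self-similar Cantor set. A locally $s'$-Hölder drift as above satisfies the hypothesis of Theorem 3.1 for every $s<s'$. Consequently, for $d=1$,
$$\sup_b\ \dim_HE(b,z)=2-4s,\qquad 0\le s<\tfrac12,$$
where the supremum is over the drifts of Theorem 3.1. The choice $\mu=\delta_0$ shows that the half derivative in [HW] cannot be lowered for a fixed horizontal distribution.

In both proofs we make a linear change of $x$ so that $\Theta=I$.

### 3.2 Proof of Theorem 3.1

**(a) Localization.** Left translations preserve the $U_i^v$ and the hypothesis on $b$, so we take $z=0$. The Itô form of (3.1) satisfies (A). The heat kernel of a stratified group is bounded by $Ct^{-Q/2}$ (see [F], and [HW, Lemma 3.1]). Thus $\|P_t\|_{p/2\to\infty}\le Ct^{-Q/p}$, and (K) holds.

Choose $a<\frac12$ so close to $\frac12$ that
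$$\vartheta:=\frac Q2-aQ\Big(1-\frac2p\Big)<1-\frac2q .$$
Let $\chi_0\in C_c^\infty(-2,2)$ satisfy $0\le\chi_0\le1$ and $\chi_0=1$ on $[-1,1]$. For an integer $K\ge1$ and $|v|\le K$, put
$$\chi_t^v(x,y)=\chi_0\Big(\frac{|x|}{Kt^a}\Big)\prod_{l=1}^d\chi_0\Big(\frac{y_l-\langle v_l,x\rangle}{Kt^{2a}}\Big),\qquad f=\chi^vb .$$
By scaling and the Borel–Cantelli lemma, the free process satisfies $|X_t|=o(t^a)$ and $|Y^l_t-\langle v_l,X_t\rangle|=o(t^{2a})$ almost surely as $t\to0$. By Girsanov's theorem, so does every solution. The exit times from $\{\chi^v=1\}$ therefore increase to the life time as $K\to\infty$. It suffices to prove strong well-posedness for the drift $f$, for each integer $K\ge|v|$.

Fix $K$. All the $\chi^v_t$ are supported in one ball, so we may assume that $b$ has compact support. Put $N_t=\|(1-\Delta_y)^{s/2}b_t\|_p$. Hölder's inequality gives
$$\int_0^Tt^{-\vartheta}N_t^2dt<\infty. \tag{3.3}$$
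We also record that
$$|\operatorname{supp}\chi_t^v|\le Ct^{aQ},\qquad |U_i^v\chi_t^v|\le Ct^{-a},\qquad |\partial_{y_l}\chi_t^v|\le Ct^{-2a}. \tag{3.4}$$

**(b) Averaging in $v_l$.** Restrict each $\mu_l$ to $\{|v_l|\le K\}$. Put $\omega(\lambda)=(1+|\lambda|)^{2s}$ if $s>0$, and $\omega(\lambda)=\log(2+|\lambda|)$ if $s=0$. Summing (3.2) over dyadic annuli gives
$$W_{\mu_l}(\lambda^{-1/2})\le C\omega(\lambda),\qquad\lambda>0 .$$
Write $[\cdot]_{t,v}$ for the norm associated with the $U_i^v$, and $\mathcal F_l$ for the Fourier transform in $y_l$. We claim that, for $F\in L^2$ and fixed $(v_k)_{k\ne l}$,
$$\int[F]_{t,v}^2\,\mu_l(dv_l)\le C\int_{\mathbb R}\frac{\omega(\lambda)}{\lambda^2}\|\mathcal F_lF(\lambda)\|_2^2\,d\lambda. \tag{3.5}$$

Let $\Pi_\alpha$ run over the spectral projections of $P=\mp\mathrm i\partial_{y_l}$ onto $[\lambda,2\lambda)$, for both signs and all $\lambda\in2^{\mathbb Z}$. They commute with the divergence-free fields $U_i^v$. By (H₀), $\partial_{y_l}$ is a fixed linear combination of brackets. Hence, for $g\in\Pi_\alpha C_c^\infty$,
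$$\lambda^{-1}\|Pg\|_2^2\le2\langle Pg,g\rangle\le C\sum_i\|U_i^vg\|_2^2 .$$
Apply Lemma 2.5 on $\Pi_\alpha C_c^\infty$ to the operators $\mp\mathrm iU_i^v$, with parameter $v_l$ and $r=\lambda^{-1/2}$. The last display gives
$$\sum_\alpha H_{\alpha,v}(\Pi_\alpha\phi)^2\le C\sum_i\|U_i^v\phi\|_2^2 .$$
So (2.3) yields $[F]_{t,v}^2\le C\sum_\alpha n_{\alpha,v}(\Pi_\alpha F)^2$, and (3.5) follows.

**(c) The estimate of $\mathcal E_\varepsilon$.** We apply Proposition 2.2(ii) in the coordinates $(x,\tilde y)=S_v^{-1}(x,y)$, in which the vector fields are $U_i^0$. Take $\gamma=Q/2$, with $a_j=0$ for the variables $x$ and $a_j=a$ for the variables $\tilde y$. The vertical rows of $\sigma$ vanish at the origin, as required. This change of coordinates preserves volume, vertical derivatives and the norms $[\cdot]_{t,v}$.

Let $\Psi_l$ be convolution in $y_l$ with a standard mollifier supported in $[-\varepsilon,\varepsilon]$, and let $\Psi=\Psi_1\cdots\Psi_d$. Each $\Psi_l$ is a contraction for $[\cdot]_{t,v}$. Put
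$$\Lambda_{l,1}=\partial_{y_l}\Psi_l,\qquad \Lambda_{l,2}=\varepsilon^{-1}(1-\Psi_l).$$
Take $\beta=\Psi f'$, where $f'$ is a sufficiently fine space-time mollification of $f$. For $t\ge\varepsilon$, $\beta_t$ is supported in $\{|x|\le3Kt^a\}$. In the new coordinates $\partial_{x_i}=U_i^0-\sum_l(A_lx)_i\partial_{y_l}$. Applying (2.2) to $(A_lx)_i\,\chi_0(|x|/(3Kt^a))$, we get
$$[\partial_{x_i}\beta_t]_{t,v}\le\|\beta_t\|_2+Ct^a\sum_l[\partial_{y_l}\beta_t]_{t,v}.$$
Also $\varepsilon^{-1}\le Ct^{2a}\varepsilon^{-2}$ for $t\ge\varepsilon$. Writing $1-\Psi$ as a telescoping sum, we conclude that
$$\mathcal E_\varepsilon(f,\beta)\le1+C\int_0^Tt^{-Q/2}\Big\{\|f_t\|_2^2+t^{2a}\sum_{l,j}[\Lambda_{l,j}f_t]_{t,v}^2\Big\}dt. \tag{3.6}$$

We now return to the original coordinates. By (3.4), $t^{-Q/2}\|f_t\|_2^2\le Ct^{-\vartheta}N_t^2$. Each $\Lambda=\Lambda_{l,j}$ is convolution in $y_l$ with a signed measure on $[-\varepsilon,\varepsilon]$ of total variation at most $C/\varepsilon$. So (2.2), (3.4) and Hölder's inequality give
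$$t^{2a-Q/2}[\Lambda(\chi_t^vb_t)-\chi_t^v\Lambda b_t]_{t,v}^2\le Ct^{2a-Q/2}\,t\,t^{-4a}\,t^{aQ(1-2/p)}N_t^2\le Ct^{-\vartheta}N_t^2 .$$

The support of $\chi_t^v$ lies in
$$O_{t,l}=\big\{|x|\le2Kt^a,\ \ |y_k-\langle v_k,x\rangle|\le2Kt^{2a}\text{ for all }k\ne l\big\}.$$
This set is invariant under translations in $y_l$, and it does not depend on $v_l$. Put $b_{t,l}=1_{O_{t,l}}b_t$. Then $\chi_t^v\Lambda b_t=\chi_t^v\Lambda b_{t,l}$. By (2.2) and (3.4), multiplication by $\chi_t^v$ is uniformly bounded for $[\cdot]_{t,v}$. Thus (3.3) and (3.6) give
$$\mathcal E_\varepsilon(f,\beta)\le C+Ce_\varepsilon^K(v),\qquad e_\varepsilon^K(v):=\sum_{l,j}\int_0^Tt^{2a-Q/2}[\Lambda_{l,j}b_{t,l}]_{t,v}^2\,dt. \tag{3.7}$$

**(d) Conclusion.** The symbol of $\Lambda_{l,j}$ is bounded by $C\min(|\lambda|,\varepsilon^{-1})$. So (3.5) gives
$$\int[\Lambda_{l,j}b_{t,l}]_{t,v}^2\,\mu_l(dv_l)\le C\int\frac{\omega(\lambda)}{1+\varepsilon^2\lambda^2}\|\mathcal F_lb_{t,l}(\lambda)\|_2^2\,d\lambda. \tag{3.8}$$
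For functions supported in a fixed interval, the $H^{s,2}(\mathbb R)$ norm is bounded by a multiple of the $H^{s,p}(\mathbb R)$ norm. Use this in $y_l$, and use Hölder's inequality in the other variables, which range over a set of volume $Ct^{a(Q-2)}$. Since $\|(1-\partial_{y_l}^2)^{s/2}b_t\|_p\le CN_t$ by the Marcinkiewicz multiplier theorem, we obtain, uniformly in $v$,
$$t^{2a-Q/2}\|(1-\partial_{y_l}^2)^{s/2}b_{t,l}\|_2^2\le Ct^{2a-Q/2+a(Q-2)(1-2/p)}N_t^2\le Ct^{-\vartheta}N_t^2. \tag{3.9}$$

Let $\mu=\mu_1\otimes\dots\otimes\mu_d$. If $s>0$, then (3.3), (3.8) and (3.9) show that $\int e^K_\varepsilon\,d\mu$ is bounded. If $s=0$, the multiplier in (3.8), divided by $\ell$, is uniformly bounded and tends to zero pointwise. In both cases $\int e^K_\varepsilon\,d\mu=o(\ell)$. By Fatou's lemma, the Borel set
$$E^*=\bigcup_{K\ge1}\Big\{|v|\le K:\ \liminf_{n\to\infty}\frac{e^K_{1/n}(v)}{\log n}>0\Big\}$$
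is null for every product measure satisfying (3.2). By (3.7), Proposition 2.2, the Yamada–Watanabe theorem and step (a), we have $E(b,0)\subset E^*$. This proves (1).

Let $d=1$. The set $E^*$ does not depend on $\mu$. By Frostman's lemma [M, Chapter 8], a Borel set of positive $\mathcal H^{2-4s}$ measure carries a non-zero measure satisfying (3.2). Hence $\mathcal H^{2-4s}(E^*)=0$, which proves (2). ∎

### 3.3 Proof of Theorem 3.2

The drift will depend only on $(t,x,y_1)$. Then $(X,Y^1)$ solves a closed equation, and the other coordinates are stochastic integrals. So we may take $d=1$ and write $A=A_1$. By (H₀), after relabelling the coordinates, $\Gamma:=(A-A^*)e_1\ne0$. We take $b=(f,0,\dots,0)$.

Fix $v\in\operatorname{supp}\mu$. Consider two solutions $\mathbf z=(X,Y)$ and $\mathbf z'=(X',Y')$ with the same $B$, such that $X_0'-X_0$ is a multiple of $e_1$. Then $X'-X=\xi e_1$. Put
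$$\eta=Y'-Y-\xi\,(AX+v)_1-\tfrac12A_{11}\xi^2 .$$
Thus $\mathbf z'$ is obtained from $\mathbf z$ by following $U_1^v$ for time $\xi$ and then adding $\eta$ to $y$. Since $\Gamma_1=0$, Itô's formula gives
$$d\xi=\{f_t(\mathbf z'_t)-f_t(\mathbf z_t)\}\,dt,\qquad d\eta=\xi\,\langle\Gamma,dB_t\rangle. \tag{3.10}$$

**One stage of the drift.** For large $\lambda$, put
$$R=\lambda^c,\qquad L=R^{6/(2-\kappa)},\qquad M=\lceil\lambda R^{-16}L^{-2}\rceil,\qquad \tau=M/\lambda,\qquad \delta=\lambda^{-\kappa/2},$$
$$\alpha=\frac{R^5}{\sqrt{M\delta}},\qquad \Sigma=\frac{R^5}\lambda=\frac\alpha\lambda\sqrt{M\delta}.$$
We have $\alpha\le R^{13}L\lambda^{-(2-\kappa)/4}$ and $s<(2-\kappa)/4$. So we can fix $c\in(0,\frac1{10}]$ small enough that
$$\alpha\le\lambda^{-s},\qquad L^2\le M\le\lambda,\qquad \tau\le2R^{-16}L^{-2}. \tag{3.11}$$

Let $\varphi\in C_c^\infty((-\frac12,\frac12)^m)$ satisfy $0\le\varphi\le1$ and $\varphi=1$ on $B(0,\frac14)$. Define
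$$\Phi_w(x,y)=\sum_{\bar x\in\lambda^{-1/2}\mathbb Z^m}\varphi\big(\sqrt\lambda(x-\bar x)\big)\,e^{\mathrm i\lambda(y-\langle A\bar x+w,\,x\rangle)} .$$
Then $|\Phi_w|\le1$. With $\varkappa=\lambda|v-w|$, direct differentiation gives
$$|U_i^v\Phi_w|\le C(\sqrt\lambda+\varkappa),\qquad \Big|\sum_i(U_i^v)^2\Phi_w+\varkappa^2\Phi_w\Big|\le C\sqrt\lambda(\sqrt\lambda+\varkappa). \tag{3.12}$$

A *stage of frequency $\lambda$* consists of a rest of length $R^{-2}$, during which $f=0$, followed by $M$ steps of length $1/\lambda$. During step $k$,
$$f=\alpha\operatorname{Re}(g_k\Phi_{w_k}).$$
Here $w_k$ has law $\mu$, and $g_k$ is uniform on $\{(\pm1\pm\mathrm i)/2\}$. All these variables are independent of each other and of $B$. Probabilities in the next lemma include this randomness.

**Lemma 3.3.** *Condition on the past at the beginning of a stage, and suppose that $R/\lambda\le|\xi|\le\Sigma$ at that time. Then, with probability at least $1-C/R$, we have $R^{-2}\Sigma\le|\xi|\le R\Sigma$ at the end of the stage.*

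*Proof.* **(a) The rest.** Let $\xi_0,\eta_0$ be the values at the end of the rest, and put $\theta=e^{\mathrm i\lambda\eta_0}-1$. During the rest, $\xi$ is constant and $\lambda\eta$ receives a Gaussian increment with standard deviation at least $|\Gamma|$. Hence $\mathbb P(|\theta|<1/R)\le C/R$. From now on we condition on the past at the end of the rest and assume that $|\theta|\ge1/R$.

**(b) Single steps.** Put
$$J_k=\lambda\int_{\text{step }k}\Phi_{w_k}(\mathbf z_t)\,dt,$$
and define $J_k'$ in the same way from $\mathbf z'$. The increment of $\xi$ in step $k$ is $\alpha\lambda^{-1}\operatorname{Re}\{g_k(J_k'-J_k)\}$. Let $\mathbb E_k$ denote conditional expectation given the past just before $(g_k,w_k)$ is drawn.

Suppose that $\varkappa=\lambda|v-w_k|\ge\sqrt\lambda$. Itô's formula for $\Phi_{w_k}$, with (3.12) and $|f|\le1$, bounds the conditional $L^2$ norm of $\varkappa^2J_k/\lambda$ by $C\varkappa/\sqrt\lambda$. Since also $|J_k|\le1$, in all cases
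$$\mathbb E_k\big[|J_k|^2\,\big|\,g_k,w_k\big]\le\frac C{1+\lambda|v-w_k|^2}.$$
Integrating in $w_k$ and using $\kappa<2$, we get
$$\mathbb E_k|J_k|^2\le C\delta,\qquad \mathbb E_k\big[|J_k|^2;\ |v-w_k|>L\lambda^{-1/2}\big]\le CL^{\kappa-2}\delta=CR^{-6}\delta. \tag{3.13}$$

These bounds also hold if the drift is removed during step $k$, and in that case $g_kJ_k$ has mean zero. The Girsanov density for this removal is within $C\alpha\lambda^{-1/2}$ of $1$ in $L^2$. Therefore
$$\sum_{k=1}^M|\mathbb E_k[g_kJ_k]|\le CM\alpha\sqrt{\delta/\lambda}=C\alpha\sqrt\tau\sqrt{M\delta}\le CR^{-3}\sqrt{M\delta}. \tag{3.14}$$
Estimates (3.13) and (3.14) hold for $J_k'$ as well.

Split the increments of $\xi$ into conditional means and martingale differences. Within a step, $\xi$ moves by at most $2\alpha/\lambda\le2\Sigma$. So, throughout the $M$ steps,
$$\mathbb E\xi_t^2\le C\Sigma^2,\qquad \mathbb E(\eta_t-\eta_0)^2\le C\Sigma^2\tau, \tag{3.15}$$
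where the second bound uses (3.10). For $t$ in step $k$, these bounds also hold conditionally on $w_k$, since $w_k$ is independent of the earlier steps. Chebyshev's inequality gives the upper bound in the lemma.

**(c) Freezing the phase.** Put $\Delta_k=J_k'-e^{\mathrm i\lambda\eta_0}J_k$. The event $|v-w_k|\le L\lambda^{-1/2}$ has probability at most $CL^2\delta$. On this event, (3.12) gives
$$|\Phi_{w_k}(\mathbf z_t')-e^{\mathrm i\lambda\eta_0}\Phi_{w_k}(\mathbf z_t)|\le CL\sqrt\lambda\,|\xi_t|+\lambda|\eta_t-\eta_0| .$$
On its complement we use (3.13). By (3.15) and (3.11),
$$\mathbb E|\Delta_k|^2\le CL^2\delta\,\Sigma^2(L^2\lambda+\lambda^2\tau)+CR^{-6}\delta\le CR^{-6}\delta .$$
Together with (3.14) and the orthogonality of martingale differences, this gives $\|\sum_kg_k\Delta_k\|_{L^2}\le CR^{-3}\sqrt{M\delta}$. Hence, outside an event of probability $CR^{-2}$, the final value of $\xi$ is within $R^{-2}\Sigma$ of
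$$\xi_0+\frac\alpha\lambda\,\Xi,\qquad \Xi:=\operatorname{Re}\Big(\theta\sum_kg_kJ_k\Big).$$
It remains to show that $\mathbb P(\Xi\in I)\le C/R$ for every interval $I$ of length $4R^{-2}\sqrt{M\delta}$.

**(d) Anti-concentration.** The variable $\Xi$ involves only $\mathbf z$ and the $(g_k,w_k)$. By Girsanov's theorem, at a cost $C\alpha\sqrt\tau\le C/R$ in total variation, we may suppose that $\mathbf z$ is free and independent of the $(g_k,w_k)$.

Call step $k$ *good* if $|J_k|\ge\frac18$. Its conditional probability given the past is at least $c_1\delta$, for a constant $c_1>0$. To see this, note first that $|v-w_k|\le\lambda^{-1/2}$ with probability at least $\delta/C$. Given such a $w_k$, consider the following events.

* After the first quarter of the step, $X$ is within $\lambda^{-1/2}/8$ of a lattice point $\bar x$.
* During the remaining three quarters, $X$ stays within $\lambda^{-1/2}/4$ of $\bar x$, and the phase $\lambda(Y-\langle A\bar x+w_k,X\rangle)$ moves by at most $\pi/3$.

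The differential of this phase is $\lambda\langle A(X-\bar x)+v-w_k,\circ\,dB\rangle$. After Brownian scaling, the second event holds whenever a standard Brownian motion $\hat B$ and $\int\langle A\hat B,\circ\,d\hat B\rangle$ both stay below a fixed small constant on $[0,1]$. This has positive probability by the support theorem. So the two events occur together with probability bounded below, and then $|J_k|\ge\frac34\cdot\frac12-\frac14=\frac18$.

We have $M\delta=R^{10}\alpha^{-2}\ge R^{10}$. By comparison with a binomial variable, there are at least $c_1M\delta/2$ good steps outside an event of probability $CR^{-10}$. Given $\mathbf z$ and the $w_k$, the variable $\Xi$ is a linear combination of independent signs. Each good step contributes a coefficient of modulus at least $1/(24R)$.

The Erdős–Littlewood–Offord inequality [E] states that such a sum, with $n$ coefficients of modulus at least $u$, lies in an interval $I$ with probability at most $C(1+|I|/u)/\sqrt n$. Here this bound is
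$$C\,\frac{1+R^{-1}\sqrt{M\delta}}{\sqrt{M\delta}}\le\frac CR .\qquad∎$$

*Proof of Theorem 3.2.* Take $\lambda_1$ large and $\lambda_{n+1}=\lambda_n^{1/(1-2c)}$, so that $\lambda_n=\lambda_{n+1}R_{n+1}^{-2}$. Put
$$t_n=\sum_{j\ge n}(R_j^{-2}+\tau_j)\le T .$$
Place independent stages of frequency $\lambda_n$ on $[t_{n+1},t_n)$, and put $f=0$ at all other times. During stage $n$,
$$|f|\le\lambda_n^{-s},\qquad |\nabla f|\le C(1+|x|)\lambda_n^{1-s}.$$
So every realization of $b$ is bounded and locally $s$-Hölder, uniformly in time.

Since $c\le\frac1{10}$, the conclusion of Lemma 3.3 for stage $n+1$ implies its hypothesis for stage $n$:
$$R_{n+1}^{-2}\Sigma_{n+1}=\frac{R_{n+1}}{\lambda_n}\ge\frac{R_n}{\lambda_n},\qquad R_{n+1}\Sigma_{n+1}=\frac{R_{n+1}^4}{\lambda_n}\le\Sigma_n .$$
Let $\mathbf z^j,\mathbf z'^j$ solve (3.1) with the locally Lipschitz drift $b1_{\{t\ge t_{j+1}\}}$, starting from $z$ and $z+\Sigma_je_1$. Let $\xi^j$ be their separation. Iterating Lemma 3.3, we get for $j\ge n$
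$$\mathbb P\big(|\xi^j_{t_n}|\ge R_n^{-2}\Sigma_n\big)\ge1-C\sum_{i\ge n}R_i^{-1}.$$

Put
$$q_n(b,v)=\limsup_{j\to\infty}\mathbb P\big(|\xi^j_{t_n}|\ge R_n^{-2}\Sigma_n\,\big|\,b\big).$$
By Fatou's lemma, $\mathbb E\,q_n(b,v)\to1$ as $n\to\infty$. So for each $v\in\operatorname{supp}\mu$, almost every $b$ satisfies $\sup_nq_n(b,v)>0$. By Fubini's theorem, we can fix one realization $b$ for which this holds for $\mu$-almost every $v$.

Take such a $v$ and an $n$ with $q_n(b,v)>0$. The laws of $(\mathbf z^j,\mathbf z'^j,B)$ are tight. Pass to a limit along a subsequence that realizes $q_n(b,v)$. Since $b$ is bounded and continuous in space, the limit consists of two solutions of (3.1) from $z$, driven by the same Brownian motion in a common filtration. By the portmanteau theorem, they differ at time $t_n$ with probability at least $q_n(b,v)$. Thus pathwise uniqueness fails.

Finally, the joint law of a solution and its noise is unique by Girsanov's theorem. If a strong solution existed, every solution would be the same function of its noise, contrary to what we have just proved. ∎
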